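# Rigid genus one Cantor sets via a cross-ratio of geometric indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garity, Repovš and Wright constructed uncountably many rigid Cantor sets of genus one in $S^3$ with simply connected complement. We give a short proof of their theorem, for the same Cantor sets. A relative form of Schubert's geometric index is multiplicative, and a ratio of three such indices measures the depth at which two points of the Cantor set separate. It follows that an ambient homeomorphism changes this depth locally by a constant, which forces rigidity. No defining torus has to be moved.

## 1. Introduction

A Cantor set $X\subset S^3$ is *rigid* if every homeomorphism of $S^3$ preserving $X$ fixes $X$ pointwise. Two Cantor sets are *equivalent* if a homeomorphism of $S^3$ carries one onto the other. The *local genus* of $X$ at $x$ is the least $g$ such that $X$ has a defining sequence of PL handlebodies in which those containing $x$ have genus at most $g$ [Ze].

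Rigid Cantor sets with simply connected complement were first found in [GRZ], and they had unbounded genus. Garity, Repovš and Wright reached the least possible genus. To each strictly increasing sequence $s$ of positive integers they associate a Bing–Whitehead compactum $C(s)$, recalled in §6.

**Theorem 1** ([GRW, 4.2–4.4, 5.1, 5.2]).

1. *For every $s$, the compactum $C(s)$ can be constructed so as to be a Cantor set. It is then rigid, has simply connected complement, and has local genus one at every point.*
2. *If $s$ and $t$ have only finitely many terms in common, then $C(s)$ and $C(t)$ are inequivalent. Thus there are uncountably many inequivalent examples.*
3. *The complements include uncountably many non-homeomorphic simply connected open 3-manifolds. Each has end compactification $S^3$ and a Cantor set of ends, all of genus one. Each self-homeomorphism extends uniquely to $S^3$ and fixes every end.*

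**The known proof.** The only proof I know of is that of [GRW]. Its main step moves one defining sequence onto another. This step is outlined in [GRW, 3.3–3.6], with details in [GRWZ, §§3–5]. After introducing a compactum at infinity, one removes the intersection curves of the two families of tori, treating $(p,q)$-curves separately for $p\ge2$, $p=1$ and $p=0$. One then shows that the resulting disjoint tori are parallel, and matches the stages by induction.

**What is new.** We replace that whole step by a numerical identity, equation (2) in §4. Schubert's geometric index [Sc] is multiplicative, and interleaving two sequences of solid tori to exploit this goes back to McMillan [Mc]. That method gives nothing here, because each component of a Bing double has index $0$. We change it in two ways.

* Discs must avoid the rest of the Cantor set. Every doubling then has index exactly $2$.
* The index is also applied to the *outsides* of the tori. It then measures distance between different branches of the defining tree.

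The usual cancellation behind cross-ratios in a tree then gives rigidity (§§3–4). We use no classification of annuli or tori, no JSJ theory and no hyperbolic geometry.

For shrinking and simple connectivity, [GRW] appeals to extensions of arguments in [DO] and [Wr]. We prove both directly in §5, using the classical ideas. No lemma of [GRW], [GRWZ] or [Wr] is assumed. Apart from elementary topology, we use only the link facts (L1)–(L3) below and the following theorem, whose sole purpose is to permit general position.

**Moise's theorem** [Mo, Theorem 36.1]. *Let $f\colon V\to V'$ be a homeomorphism between open subsets of $S^3$, and let $\varepsilon\colon V\to(0,\infty)$ be continuous. Then there is a PL homeomorphism $g$ of $V$ onto $V'$ with $d(f(z),g(z))<\varepsilon(z)$ for all $z$.*

## 2. Bing–Whitehead systems

All surfaces, including boundaries of solid tori, are PL. Write $A\Supset B$ if $B\subset\operatorname{int}A$, and put $A^*=S^3\setminus\operatorname{int}A$. If $A$ is an unknotted solid torus, so is $A^*$. A *meridian* of $A$ is an essential simple closed curve on $\partial A$ that is null-homotopic in $A$.

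Let $T=S^1\times D^2$ be an unknotted solid torus with its untwisted product structure. Cut its core at one point (*Whitehead doubling*) or at two points (*Bing doubling*). Replace each resulting arc by a thin loop that runs out along the arc and back. Clasp the ends of the loops at the cut points, and thicken the loops to solid tori in $\operatorname{int}T$. These are the *children* of $T$; see [GRW, Figure 1].

The *piece* of $T$ is $T$ minus the interiors of its children. The *sides* of this piece are $T^*$ and the children. Their cores form the Whitehead link or the Borromean rings. We use three standard properties of these links (see [Ro]).

**(L1)** The components are unknotted, and all linking numbers are zero.

**(L2)** For any two distinct sides $N,N'$, the piece contains a properly embedded disc with two holes, whose outer boundary is a meridian of $N^*$ and whose holes are bounded by meridians of $N'$.

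For $N=T^*$, take a cross-section of $T$ through the middle of the arc that $N'$ follows. The other cases follow because both links have symmetries carrying any component to any other.

**(L3)** Neither link is split.

(Their determinants are $8$ and $16$, while a split link has determinant $0$.) By (L3), the boundary of a piece is incompressible in that piece. Indeed, compressing $\partial N$ would give a sphere separating $N$ from the other sides.

A *system* is obtained from an unknotted *root* $T_0$ by doubling indefinitely, with the kind of doubling chosen separately for each solid torus. The *depth* $|T|$ is the number of doublings, of both kinds, leading from $T_0$ to $T$. A *ray* is a sequence $T_0\Supset T_1\Supset\cdots$ of successive children. Its *word* has the letter $\mathsf b$ or $\mathsf w$ in position $n$ according as $T_n$ is Bing doubled or Whitehead doubled.

Suppose that every word contains infinitely many $\mathsf b$'s, and that diameters tend to $0$ along every ray. Then taking the intersection of a ray gives a homeomorphism from the space of rays onto
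$$X=\bigcap_n\ \bigcup_{|T|=n}T .$$
So $X$ is a Cantor set. We call it a *BW Cantor set*, and speak of the word of a point of $X$. For distinct $x,y\in X$, put
$$\delta(x,y)=\text{the depth of the smallest system torus containing both }x\text{ and }y .$$

## 3. A relative geometric index

Fix an open set $U\subset S^3$. Call a solid torus $A$ *admissible* if $\partial A$ lies in $U$ and is incompressible in $U$. The latter means that no disc $D\subset U$ has $D\cap\partial A=\partial D$ essential on $\partial A$.

For admissible $A\Supset B$, consider the discs with holes $F\subset U$, properly embedded in $A\setminus\operatorname{int}B$, whose outer boundary is a meridian of $A$ and whose holes are bounded by meridians of $B$. Define
$$[A:B]=\text{the least number of holes in such an }F,$$
with value $\infty$ if there is no such $F$. Admissibility of $A$ gives $[A:B]\ge1$.

We need one standard move, the *swap*. Let $F$ be a disc, possibly with holes, transverse to a torus $\Sigma$ that misses $\partial F$. Suppose some circle of $F\cap\Sigma$ bounds a disc on $\Sigma$, and take an innermost such disc $E$. Replace the part of $F$ enclosed by $\partial E$ with $E$, and push $E$ slightly off $\Sigma$. This keeps the outer boundary, adds no holes, and reduces the number of intersection circles.

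The first lemma adapts Schubert's product formula [Sc].

**Lemma 2.** *If $A\Supset M\Supset B$ are admissible, then $[A:B]=[A:M]\,[M:B]$.*

*Proof.* Suppose the right side is finite, and take optimal surfaces $F$ for $(A,M)$ and $G$ for $(M,B)$. Fill the holes of $F$ with disjoint parallel copies of $G$, matching the meridians in a collar of $\partial M$ inside $U$. This proves $\le$.

Conversely, suppose $[A:B]$ is finite. Among optimal surfaces for $(A,B)$ transverse to $\partial M$, choose $F$ with the fewest intersection circles. There is at least one circle, since $F$ meets both $\partial A$ and $\partial B$. No swap is possible, so the circles are all essential on $\partial M$, and hence parallel.

Let $G\subset F$ be the part enclosed by a circle innermost on $F$. Since $M$ is admissible, $G$ has a hole. So $G$ meets $B$, and therefore lies in $M$. Its holes can be capped off in $B$, so its outer boundary is a meridian of $M$. Thus every such $G$ has at least $[M:B]$ holes, and all the circles are meridians of $M$.

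The part of $F$ outside the outermost circles is therefore a surface for $(A,M)$. So there are at least $[A:M]$ outermost circles. Each of them encloses some $G$ as above, which proves $\ge$. ∎

**Lemma 3.** *Let $X$ be a BW Cantor set with root $T_0$. Let $R$ be a system torus, and let $U$ be open with*
$$R\setminus X\subset U\subset\operatorname{int}T_0\setminus X .$$
*Then $T$ and $T^*$ are admissible for every system torus $T\subset R$, and*
$$[R:T]=[T^*:R^*]=2^{|T|-|R|}\qquad(T\ne R).$$
*If $A,B\subset R$ are disjoint system tori containing points $x,y\in X$ respectively, then $[A^*:B]=2^{|A|+|B|-2\delta(x,y)-1}$. Consequently*
$$\frac{[A^*:R^*]\,[R:B]}{[A^*:B]}=2\cdot4^{\,\delta(x,y)-|R|}.\tag{1}$$

*Proof.* Suppose $\partial T$ has a compressing disc in $\operatorname{int}T_0\setminus X$. Such a disc misses all sufficiently deep tori. Choose one, $D$, meeting the boundaries of the other system tori transversely in the fewest circles. No swap is possible, so each circle is essential on its torus. An innermost circle on $D$, or $\partial D$ if there is none, then bounds a compressing disc inside a single piece. This contradicts (L3), so $T$ and $T^*$ are admissible.

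Let $N,N'$ be distinct sides of a piece contained in $R$. Then $1\le[N^*:N']\le2$ by (L2). The number of holes in a surface for $(N^*,N')$ is congruent mod $2$ to the linking number of its outer boundary with the core of $N'$. This linking number is zero by (L1). So $[N^*:N']=2$.

In other words, inside $R$ we have $[T:S]=[S^*:T^*]=2$ when $S$ is a child of $T$, and $[S^*:S']=2$ when $S,S'$ are siblings. Lemma 2 now gives the first formula.

For the second, let $S\supset A$ and $S'\supset B$ be the two children of the smallest system torus containing $x$ and $y$. They have depth $\delta(x,y)+1$. Apply Lemma 2 along the chain $A^*\supset S^*\Supset S'\supset B$, omitting repeated terms:
$$[A^*:B]=2^{|A|-|S|}\cdot2\cdot2^{|B|-|S'|}.\qquad∎$$

## 4. Homeomorphisms preserve depth up to a local constant

**Theorem 4.** *Let $X_1,X_2$ be BW Cantor sets, with depth functions $\delta_1,\delta_2$. Let $h$ be a homeomorphism of $S^3$ with $h(X_1)=X_2$. Then each $p\in X_1$ has a neighbourhood in $X_1$ on which*
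$$\delta_2(h(x),h(y))-\delta_1(x,y)\qquad(x\neq y)$$
*is constant.*

*Proof.* Apply Moise's theorem to $h$ on $S^3\setminus X_1$, with $\varepsilon(z)=d(z,X_1)$. The approximation extends by $h|X_1$ to a homeomorphism of $S^3$. So we may assume that $h$ is PL off $X_1$.

Call the system tori of $X_1$ the *first family*, and the $h$-preimages of the system tori of $X_2$ the *second family*. A torus of the second family is given the depth of its image. Each family contains arbitrarily small neighbourhoods of every point of $X_1$.

Let $V$ be the intersection of the interiors of the roots of the two families. Take all indices with respect to $U=V\setminus X_1$. Choose tori with
$$V\supset R_1\Supset R_2\ni p,$$
where subscripts indicate the family. Lemma 3 applies to $R_1$ and $U$. It also applies to $h(R_2)$ and $h(U)$, so its conclusions hold in $U$ for the second family inside $R_2$.

Let $x,y\in X_1\cap R_2$ be distinct. In $\operatorname{int}R_2$, choose tori
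$$A_1\Supset A_2\ni x,\qquad B_1\Supset B_2\ni y,\qquad A_1\cap B_1=\emptyset .$$
Put $a=[A_2^*:A_1^*]$ and $b=[B_1:B_2]$. Computing $[A_2^*:R_1^*]$, $[R_1:B_2]$ and $[A_2^*:B_2]$ by Lemma 2 gives
$$\begin{aligned}
a\,[A_1^*:R_1^*]&=[A_2^*:R_2^*]\,[R_2^*:R_1^*],\\
[R_1:B_1]\,b&=[R_1:R_2]\,[R_2:B_2],\\
a\,[A_1^*:B_1]\,b&=[A_2^*:B_2].
\end{aligned}$$
The indices here that involve only one family are finite by Lemma 3. So $a$ and $b$ are finite by the third equation, and then every term is finite. Multiply the first two equations and divide by the third. The unknown factors $a$ and $b$ cancel:
$$\frac{[A_1^*:R_1^*]\,[R_1:B_1]}{[A_1^*:B_1]}
=K\,\frac{[A_2^*:R_2^*]\,[R_2:B_2]}{[A_2^*:B_2]},
\qquad K=[R_2^*:R_1^*]\,[R_1:R_2].\tag{2}$$
By (1), this says
$$4^{\,\delta_1(x,y)-|R_1|}=K\cdot4^{\,\delta_2(h(x),h(y))-|R_2|}.$$
Since $K$, $|R_1|$ and $|R_2|$ do not depend on $x$ and $y$, the theorem follows. ∎

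**Corollary 5.** *In the setting of Theorem 4, the words of $x$ and $h(x)$ have a common tail for every $x\in X_1$. That is, they agree after a finite initial segment is deleted from each.*

*Proof.* The positions of $\mathsf b$ in the word of $x$ are exactly the numbers $\delta_1(x,y)$ with $y\ne x$. Restricting $y$ to a neighbourhood of $x$ omits only finitely many of them. The same holds for $h(x)$. By Theorem 4, the two sets of positions differ by a translation and a finite set. ∎

## 5. Shrinking, simple connectivity and genus

The next lemma uses Bing's shrinking idea [Bi]. The counts $k\mapsto k-1$ and $k\mapsto 2k-1$ are those of Ancel–Starbird [AS] and Wright [Wr]; see also [KP].

**Lemma 6.** *Prescribe the kind of every doubling in a system. For a given ray, let $w(n)$ be the number of $\mathsf w$'s before position $n$. Suppose that for every ray*
$$\sum_{n\text{ a position of }\mathsf b}2^{-w(n)}=\infty .$$
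*Then the tori can be placed so that diameters tend to $0$ along every ray.*

*Proof.* Given a scale $\varepsilon>0$, say that a loop has *size* $k\ge1$ if it is divided into $2k$ consecutive arcs of diameter less than $\varepsilon$. Say that it has size $0$ if its own diameter is less than $\varepsilon$.

A loop running out along $m$ consecutive such arcs and back has size $m-1$, because the two passages through each end arc merge into one arc. Any loop uniformly close enough to it has size $m-1$ too.

Now let the core of $T$ have size $k\ge1$. Make the doubling follow the core closely, with short clasps at division points. For a Whitehead doubling, $m=2k$, and the new core has size $2k-1$. For a Bing doubling, cut at two opposite division points. Then $m=k$, and both new cores have size $k-1$.

Build the system recursively in this way, starting at scale $1$. Children inherit the scale $\varepsilon$ of their parent, with one exception. When a new core has size $0$, thicken it to a solid torus of diameter less than $\varepsilon$, halve its scale, and divide the core afresh so that it has some size $k\ge1$.

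Suppose the scale were eventually constant along some ray, with sizes $k_n\geq1$. From then on, the positive number $k_n2^{-w(n)}$ decreases at each $\mathsf w$ and drops by $2^{-w(n)}$ at each $\mathsf b$. This contradicts the divergence of the sum. So the scale is halved infinitely often along each ray, and the diameters tend to $0$. ∎

The next lemma goes back to DeGryse and Osborne [DO]; see also [Wr].

**Lemma 7.** *If every word of a BW Cantor set $X$ contains infinitely many $\mathsf w$'s, then $S^3\setminus X$ is simply connected.*

*Proof.* For a system torus or the complement of one, say that it is *dead* if its meridian is null-homotopic in $S^3\setminus X$. A loop in $S^3\setminus X$ misses all tori of some depth, and a link group is normally generated by meridians. So it suffices to show that every system torus is dead.

Let $S$ be a child of $T$. The two-holed discs of (L2) give the implications
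$$T^*\text{ dead}\ \Rightarrow\ S^*\text{ dead},\qquad\qquad S\text{ dead}\ \Rightarrow\ T\text{ dead}.$$
Since $T_0^*$ misses $X$, it is dead. By the first implication, every $T^*$ is dead.

Suppose $T$ is Whitehead doubled, with child $S$ and piece $P$. A meridian $\mu$ of $T$ is parallel to the core of $T^*$, so it has linking number zero with the core of $S$. Hence $\mu$ is null-homotopic in the solid torus $S^*=P\cup T^*$. By van Kampen's theorem, $\mu$ lies in the normal closure in $\pi_1(P)$ of a meridian of $T^*$. Since $T^*$ is dead, so is $T$.

Every system torus has a descendant that is Whitehead doubled. By the second implication, every system torus is dead. ∎

**Lemma 8.** *A BW Cantor set $X$ has local genus one at every point $x$.*

*Proof.* The system shows that the genus is at most one. Let $R$ be the torus of depth one containing $x$, and put $U=\operatorname{int}T_0\setminus X$. If the genus were zero, there would be a PL ball $Q\subset\operatorname{int}R$ containing $x$ with $\partial Q\cap X=\emptyset$.

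Choose a system torus $B\subset\operatorname{int}Q$. By Lemma 3, $[R:B]$ is finite. Capping the holes of a surface for $(R,B)$ gives a meridian disc $D$ of $R$ that meets $X$ only inside $Q$. Take a small ball in $\operatorname{int}Q\setminus D$, and expand it over $X\cap Q$ by a PL homeomorphism supported in $Q$. This moves $D$ off $X$, contradicting the admissibility of $R$. ∎

## 6. Proof of Theorem 1

**The construction** [GRW, 4.1]. Bing double the root. The $2^i$ tori produced by the $i$-th round of Bing doubling receive labels $w_{i,1},\dots,w_{i,2^i}\ge0$. A torus with label $w$ is Whitehead doubled $w$ times in succession, and the result is Bing doubled in round $i+1$.

In certain rounds $1=n_1<n_2<\cdots$, the labels are the terms of $s$ taken in order, each term being used exactly once. All other labels are $0$. With $\sigma_i=\sum_{l\le i}\max_j w_{l,j}$, these rounds are spaced so that
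$$\sum_i2^{-\sigma_i}=\infty.\tag{3}$$
The rule $n_{j+1}=n_j+2^{\sigma_{n_j}}$ achieves this, since each block $n_j\le i<n_{j+1}$ contributes $1$. (The exponent is printed as $\sigma_j$ in [GRW]; we read it as $\sigma_{n_j}$, which gives the divergence used there. Our proof covers every spacing satisfying (3).) The resulting compactum is $C(s)$.

**Existence, simple connectivity and genus.** The word of a ray is $\mathsf b\,\mathsf w^{a_1}\,\mathsf b\,\mathsf w^{a_2}\,\mathsf b\cdots$, where $a_i$ is the label it meets in round $i$. It contains infinitely many of each letter. Since $a_1+\dots+a_i\le\sigma_i$, condition (3) gives the hypothesis of Lemma 6. So $C(s)$ can be built as a BW Cantor set. By Lemmas 7 and 8, it has simply connected complement and local genus one everywhere.

**Rigidity and inequivalence.** The lengths of the maximal runs of $\mathsf w$'s in a word are the positive labels on its ray. There are infinitely many of them, and they are all different. Suppose a homeomorphism $h$ of $S^3$ carries $C(s)$ onto $C(t)$, and let $x\in C(s)$. By Corollary 5, the rays of $x$ and $h(x)$ have infinitely many positive labels in common. Hence $s$ and $t$ have infinitely many common terms.

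If $s=t$, each positive label belongs to just one torus. So the two rays share infinitely many tori, and $h(x)=x$. Thus $C(s)$ is rigid.

To obtain uncountably many sequences with pairwise finite intersections, number the vertices of a binary tree level by level, and read off the numbers along its branches, as in [GRW]. This proves parts 1 and 2.

**The complements.** For each system torus $T$, the set $\operatorname{int}T\setminus C(s)$ is connected, being assembled from connected pieces along a tree. So the ends of $S^3\setminus C(s)$ are the rays, and its end compactification is $S^3$. The system tori bound the genus of each end by one. An end of genus zero would be cut off by arbitrarily small spheres missing $C(s)$, which the proof of Lemma 8 excludes. Finally, a homeomorphism between open manifolds extends uniquely to their end compactifications. So part 3 follows from parts 1 and 2. ∎
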